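\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A_f}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Jc}{J^{\mathrm{cusp}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Macdonald identities and the basis problem for theta blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integers $k\geq2$ for which the Jacobi cusp forms of weight $k$ and arbitrary index are spanned by theta quotients: they are exactly $k=3$ and $k=4$. This settles, for the trivial character, a problem of Gritsenko, Skoruppa and Zagier. In weights $3$ and $4$ the specializations of one Macdonald identity already span. In weight $2$ there is a whole arithmetic progression of indices for which no theta quotient is a Jacobi form, although the dimension grows linearly with the index. As a consequence, all Gritsenko lifts of weight $3$ or $4$ are linear combinations of Borcherds products, and this is false in weight $2$.
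\end{abstract}

\maketitle

\section{Introduction and notations}

Some of the most useful modular objects are at once a theta series and an infinite product. The first example is Jacobi's triple product identity. With $e(x)=\exp(2\pi ix)$, $q=e(\tau)$ and $\zeta=e(z)$, it reads
\begin{align}\label{eq:jtp}
\vartheta(\tau,z)&:=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}\zeta^{n+1/2}\\
&=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\geq1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}).\notag
\end{align}
Macdonald \cite{Mac} attached such an identity to every affine root system. More recently, Gritsenko--Skoruppa--Zagier \cite{GSZ} used their one-variable specializations to construct Jacobi forms of small weight. Write $\vartheta_a:=\vartheta(\tau,az)$ and $\eta:=q^{1/24}\prod_{n\geq1}(1-q^n)$. Then type $A_2^{(1)}$ gives the \emph{theta quarks}
\[
\mathcal Q_{a,b}:=\vartheta_a\vartheta_b\vartheta_{a+b}/\eta,
\]
and type $A_4^{(1)}$ gives, among others, the Jacobi form $\vartheta_1^3\vartheta_2^3\vartheta_3^2\vartheta_4\vartheta_5/\eta^6$ attached to the elliptic curve of conductor $37$ and rank one.

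We now fix some notations. Let $J_{k,m}\supset\Jc_{k,m}$ be the spaces of Jacobi forms and Jacobi cusp forms of weight $k$, index $m$ and trivial character on $\mathrm{SL}_2(\Z)$ \cite{EZ}. We write $f=\sum c_f(n,r)q^n\zeta^r$. A \emph{theta quotient} of weight $k$ is a function
\begin{equation}\label{eq:quot}
\Theta=\eta^{2k}\prod_{i=1}^N(\vartheta_{a_i}/\eta)^{c_i},
\end{equation}
where the $a_i$ are distinct positive integers and the $c_i$ are nonzero integers. It is a \emph{theta block} if all $c_i$ are positive. Its index is $m=\frac12\sum c_ia_i^2$, and its order at a point of exact order $d$ of $\C/(\Z\tau+\Z)$ is
\[
\nu_d:=\sum_{d\mid a_i}c_i.
\]
For a weakly holomorphic Jacobi form $f$ of index $m$, set
\[
\ord(f,x):=\min\{n+rx+mx^2: c_f(n,r)\neq0\}.
\]
By \cite{GSZ}, $\ord$ is additive on products, and $f$ is a Jacobi form (respectively a cusp form) exactly when $\ord(f,\cdot)\geq0$ (respectively $>0$). One has $\ord(\eta,x)=1/24$ and
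\[
\ord(\vartheta,x)=B(x):=\tfrac12\min_{n\in\Z}\left(x+n+\tfrac12\right)^2=\frac1{24}+\frac1{2\pi^2}\sum_{d\geq1}\frac{\cos2\pi dx}{d^2}.
\]
Thus, for integers $k$ and $m$, the function \eqref{eq:quot} lies in $J_{k,m}$ if and only if
\begin{equation}\label{eq:cond}
k+\nu_1\equiv0\pmod{12},\qquad \nu_d\geq0\ \text{ for all }d,\qquad \ord(\Theta,\cdot)\geq0.
\end{equation}

It is shown in \cite{GSZ} that theta quotients give all Jacobi forms of weight $1/2$ and $1$. The authors expect, in their introduction, that theta quotients span the spaces of small weight and arbitrary index, and they note that for a fixed index this fails in large weight. Spanning sets of theta blocks are also a basic tool in the computation of paramodular forms, see Poor--Yuen \cite{PY} and Ibukiyama--Poor--Yuen \cite{IPY}. There the spanning property is checked by computer, one index at a time. To our knowledge, it had not been proved for all indices in any weight $k\geq2$.

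A theta quotient in $J_{k,m}$ vanishes at $q=0$ to the order $(k+\nu_1)/12>0$, so the Eisenstein series $E_{k,m}$ is out of reach. The question is therefore one about cusp forms, and our main result answers it.

\begin{thm}\label{thm:main}
Let $k\geq2$ be an integer. The space $\Jc_{k,m}$ is spanned by the theta quotients it contains for every $m\geq1$ if and only if $k=3$ or $k=4$.
\end{thm}

In the two good weights, one family of theta blocks is enough.

\begin{thm}\label{thm:span}
Let $m$ be any positive integer.
\begin{enumerate}
\item $\Jc_{3,m}$ is spanned by the products $\mathcal Q_{a_1,b_1}\mathcal Q_{a_2,b_2}\mathcal Q_{a_3,b_3}$ which it contains.
\item $\Jc_{4,m}$ is spanned by the products $\vartheta_{a_1}\vartheta_{a_2}\cdots\vartheta_{a_8}$ which it contains.
\end{enumerate}
\end{thm}

For $k\geq5$ there are elementary counterexamples of small index. In weight $2$, the weight of elliptic curves, a computer search can detect an isolated failure of spanning, and we make no claim to the first such example. We prove that the failure is total along an arithmetic progression. Recall that $\dim\Jc_{2,m}\sim m/24$ \cite{EZ,SZ}.

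\begin{thm}\label{thm:none}
There is a positive integer $M$ such that, for every $m\equiv-1\pmod M$, the space $J_{2,m}$ contains no theta quotient.
\end{thm}

The proof does not compute $M$. In other progressions, the theta blocks of weight $2$ are related to central $L$-values.

\begin{thm}\label{thm:L}
Let $p\equiv\pm2\pmod5$ be prime. Let $f\in\Jc_{2,p}$ be a Hecke eigenform, and $F\in S_2(\Gamma_0(p))$ the corresponding newform. If $L(F\otimes(\frac{\cdot}{5}),1)\neq0$, then $f$ is a linear combination of theta blocks $\eta^{-6}\prod_{1\leq i<j\leq5}\vartheta_{a_i-a_j}$.
\end{thm}

These results have the following consequence for the paramodular group $K(m)$.

\begin{cor}\label{cor:borch}
For $k\in\{3,4\}$ and all $m$, every Gritsenko lift in $S_k(K(m))$ is a linear combination of Borcherds products. For $m\equiv-1\pmod M$, no nonzero Gritsenko lift in $S_2(K(m))$ is a linear combination of Borcherds products belonging to $S_2(K(m))$.
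\end{cor}

Theorems \ref{thm:span} and \ref{thm:L} are instances of Eichler's basis problem. We attack them with the Siegel--Weil formula and unfolding, a method going back to Waldspurger \cite{Wa} and B\"ocherer \cite{Bo}. It was applied to Jacobi forms by Arakawa \cite{Ar}, and by M\"uller \cite{Mu} to the Weil representation of lattices of even rank greater than $6$. Here the relevant lattices have rank $3$, $5$ and $7$, and only those theta series which are products may be used. Theorem \ref{thm:L} is close in spirit to the formulas of Mao--Rodriguez-Villegas--Tornar\'ia \cite{MRT} for weighted ternary theta series.

For Theorem \ref{thm:none} we have to control all theta quotients, including sporadic ones and those with denominators, without classifying them. We place them in finitely many linear families, by an argument of the type used by Lawrence \cite{La} for closed subgroups of a torus. The index is a quadratic form on each family. We then show by Hilbert reciprocity that none of these forms takes values congruent to $-1$ modulo a suitable integer.

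The paper is organized as follows. Section \ref{sec:prod} collects the properties of theta products in several variables that we need. The families are constructed in Section \ref{sec:fam}, and Theorem \ref{thm:none} is proved in Section \ref{sec:quad}, with one $p$-adic lemma left to the appendix. Section \ref{sec:mac} treats the three Macdonald identities behind Theorems \ref{thm:span} and \ref{thm:L}. Finally, Section \ref{sec:end} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:borch}.

\section{Theta series and theta products in several variables}\label{sec:prod}

Quadratic spaces are over $\Q$, with $(x,y):=Q(x+y)-Q(x)-Q(y)$. The form $\sum d_ix_i^2$ is denoted by $\langle d_1,d_2,\dots\rangle$, and the dual of a lattice $\Lambda$ by $\Lambda^\#$.

For a nondegenerate space $U$, let $\cS(U)$ be the space of functions on $U$ which are supported on a lattice and periodic modulo a lattice. These are the Schwartz functions on $U\otimes\A$, where $\A$ is the ring of finite adeles. We extend $e$ to $\A/\widehat\Z=\Q/\Z$ and set $\widehat\varphi(y):=\int\varphi(x)e(-(x,y))\,dx$, with the self-dual measure. If $U$ is positive definite, set
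\[
\theta_\varphi(\tau,z):=\sum_{x\in U}\varphi(x)\,e\big(Q(x)\tau+(x,z)\big),\qquad z\in U_\C.
\]
For $\mu\in U$ one has, the last formula being Poisson summation,
\begin{equation}\label{eq:laws}
\begin{gathered}
\theta_\varphi(\tau+1,z)=\theta_{e(Q)\varphi}(\tau,z),\qquad \theta_\varphi(\tau,z+\mu)=\theta_{e((\cdot,\mu))\varphi}(\tau,z),\\
\theta_\varphi(-1/\tau,z/\tau)=(\tau/i)^{\dim U/2}e(Q(z)/\tau)\,\theta_{\widehat\varphi}(\tau,z).
\end{gathered}
\end{equation}

For $\alpha,\beta\in\Q$, let $\vartheta[\alpha,\beta](\tau,t):=e(\alpha^2\tau/2+\alpha t)\,\vartheta(\tau,t+\alpha\tau+\beta)$.

\begin{df}
A \emph{theta product} on a finite-dimensional $\Q$-vector space $V$ is a function
\[
\Psi(\tau,z)=C\eta(\tau)^s\prod_j\vartheta[\alpha_j,\beta_j](\tau,\lambda_j(z))^{c_j},\qquad z\in V_\C,
\]
where $C\neq0$, $s,c_j\in\Z$, $\lambda_j\in V^*$, and no factor is identically zero. Its \emph{weight} is $\frac12(s+\sum c_j)$ and its \emph{index} is the quadratic form $Q=\frac12\sum c_j\lambda_j^2$. It is \emph{bounded} if
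\begin{equation}\label{eq:bounded}
\frac s{24}+\sum_jc_jB\big(\lambda_j(x)+a\alpha_j+b\beta_j\big)\geq0\qquad\text{for all }x\in V_\R\text{ and }a,b\in\Z.
\end{equation}
\end{df}

For a hyperplane $H=\ker\ell$ of $V$, the product of the factors with $\ker\lambda_j=H$ has the form $\Psi_H(\tau,\ell(z))$. We call $H$ \emph{polar} if $\Psi_H$ has a pole. If no hyperplane is polar, then $\Psi$ is holomorphic.

The following three operations take a bounded theta product of weight $k$ to a bounded theta product.
\begin{itemize}
\item[(O1)] \emph{Translation} by $x,y\in V$, that is $e(Q(x)\tau+(x,z))\Psi(\tau,z+x\tau+y)$. This shifts $(\alpha_j,\beta_j)$ by $(\lambda_j(x),\lambda_j(y))$ and keeps the weight.
\item[(O2)] \emph{Restriction} to a subspace on which no factor vanishes identically. This keeps the weight.
\item[(O3)] Taking the \emph{leading coefficient} $\lim_{t\to0}t^{-\nu}\Psi(\tau,w+tu)$, $w\in H_\C$, along a hyperplane $H$ where $\Psi$ has order $\nu$, for some $u\notin H$. Each factor vanishing on $H_\C$ is replaced by a multiple of $\eta^3$. The weight becomes $k+\nu$, and \eqref{eq:bounded} persists because $B(0)=3/24$.
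\end{itemize}
In each case the new index is the restriction of $Q$, and each new polar hyperplane is the trace of an old one.

Suppose that $Q$ is positive semidefinite of rank $\rho\in\{2k-1,2k\}$, and let $z\mapsto\bar z$ be the projection onto the quotient $\bar V$ of $V$ by the radical. If $\rho=2k$, we call $E=\bar V$ the \emph{completion} of $V$, and put $\cS^+(E):=\cS(E)$. If $\rho=2k-1$, the \emph{completions} are the spaces $E=\bar V\oplus\langle b\rangle$ with $b\geq1$ squarefree, and $\cS^+(E)$ consists of the functions which are even in the last variable. The next lemma adapts Skoruppa's description of Jacobi forms of singular and critical weight \cite{Sk}.

\begin{lm}\label{lem:sing}
Let $\Psi$ be a bounded theta product of integral weight $k$ with no polar hyperplane. Then $Q$ is positive semidefinite, of rank $\rho\leq2k$. If $\rho\geq2k-1$, then
\[
\Psi(\tau,z)=\sum_E\theta_{\varphi_E}(\tau,\bar z),\qquad\varphi_E\in\cS^+(E),
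\]
where $E$ runs over finitely many completions. Any sum of this shape determines the $\varphi_E$.
\end{lm}

\begin{proof}
Expand $\Psi=\sum c(n,\lambda)q^ne(\lambda(z))$. Let $x\in V_\R$ satisfy $\lambda_j(x)+\alpha_j\notin\Z$ whenever $\lambda_j\neq0$. By \eqref{eq:jtp} and \eqref{eq:bounded} with $(a,b)=(1,0)$, the function $e(Q(x)\tau)\Psi(\tau,x\tau+y)$ stays bounded as $\operatorname{Im}\tau\to\infty$, uniformly for real $y$. Integrating over $y$ and $\operatorname{Re}\tau$ gives
\[
c(n,\lambda)\neq0\ \Longrightarrow\ n+\lambda(x)+Q(x)\geq0,
\]
and by continuity this holds for all real $x$. Hence $Q\geq0$, and $\lambda=(\xi,\cdot)$ for some $\xi\in\bar V$ with $n\geq Q(\xi)$.

An element $\gamma\in\mathrm{SL}_2(\Z)$ transforms $\vartheta[\alpha,\beta]$ into a multiple of $\vartheta[(\alpha,\beta)\gamma]$. So \eqref{eq:bounded} gives the same conclusion at every cusp. Since $\eta$ and the $\vartheta[\alpha,\beta]$ are unary theta series, $\Psi$ is a holomorphic Jacobi form on $\bar V$ for a congruence subgroup. The components of its theta decomposition are holomorphic modular forms of weight $k-\rho/2$ on a congruence subgroup, so $\rho\leq2k$. If $\rho=2k$, they are constants. If $\rho=2k-1$, then by the Serre--Stark theorem \cite{SS} they are finite sums of series $\sum_{s\in\Q}\psi(s)q^{bs^2}$ with $\psi\in\cS(\Q)$ even. This gives the expansion.

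Uniqueness is clear when $\rho=2k$. Otherwise, for $s\neq0$ and $E=\bar V\oplus\langle b\rangle$, the coefficient of $q^{Q(\xi)+bs^2}e((\xi,z))$ is $2\varphi_E(\xi,s)$. The values at $s=0$ follow by periodicity.
\end{proof}

\begin{lm}\label{lem:poles}
Let $\Psi$ be a bounded theta product of integral weight $k$. Suppose that all its polar hyperplanes contain a subspace $W$ with $Q|_W\neq0$. Then $k\geq1$, and the poles of $\Psi$ have order at most $k-1$.
\end{lm}

\begin{proof}
Translate $\Psi$ by generic $x,y\in V$ and restrict it to $W$. The result has no polar hyperplane, so $2k\geq\operatorname{rank}Q|_W\geq1$ by Lemma \ref{lem:sing}. If $\Psi$ has a pole of order $\nu$, move it by (O1) to a polar hyperplane and apply (O3). We get a theta product of weight $k-\nu$ satisfying the same hypothesis, whence $k-\nu\geq1$.
\end{proof}

\section{Theta quotients of weight $2$ as specializations of multivariate products}\label{sec:fam}

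We first bound the exponents in \eqref{eq:quot}. For theta blocks, a bound on the length is already in \cite{GSZ}.

\begin{lm}\label{lem:finite}
Only finitely many vectors $(c_1,\dots,c_N)$ occur among the theta quotients in $\bigcup_mJ_{2,m}$.
\end{lm}

\begin{proof}
Set $g(x):=\sum c_i\cos2\pi a_ix$ and $h(x):=\ord(\Theta,x)-\frac16=\frac1{2\pi^2}\sum_{d\geq1}d^{-2}g(dx)$. The function $h+\frac16$ is nonnegative with mean $\frac16$, so $\|h\|_1\leq\frac13$ on $\R/\Z$. By M\"obius inversion, $g(x)=2\pi^2\sum\mu(d)d^{-2}h(dx)$. Hence $\|g\|_1\leq10$ and $|c_i|\leq20$. By McGehee--Pigno--Smith \cite{MPS}, a trigonometric polynomial with $n$ nonzero coefficients, each of modulus at least $1$, has $L^1$-norm at least $C\log n$ for an absolute constant $C>0$. Applied to $2g$, this bounds $N$.
\end{proof}

Fix one such vector $c$, and put $Q(z):=\frac12\sum c_iz_i^2$. Call $a\in\Z^N$ \emph{admissible} if its entries are positive and distinct and the quotient \eqref{eq:quot}, with $k=2$, lies in $J_{2,Q(a)}$.

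\begin{df}
A \emph{family} is a nonzero subspace $V\subset\Q^N$ whose admissible vectors are not contained in a finite union of proper subspaces of $V$.
\end{df}

By induction on the dimension, the admissible vectors of any subspace lie in finitely many families. In particular, finitely many families contain all admissible vectors. To a family $V$ we attach the theta product
\[
\Phi(\tau,z):=\eta^4\prod_{i=1}^N\big(\vartheta(\tau,z_i)/\eta\big)^{c_i},\qquad z\in V_\C,
\]
of weight $2$ and index $Q$. We also attach to it the lattice
\[
\Lambda:=\Big\{\mu\in V\cap\Z^N:\sum c_i\mu_i\text{ is even}\Big\}=\{\mu\in V\cap\Z^N:Q(\mu)\in\Z\},
\]
which contains its admissible vectors. Since $2+\sum c_i\equiv0\pmod{12}$, we have for $\mu\in\Lambda$
\begin{equation}\label{eq:Phi}
\Phi(\tau+1,z)=\Phi(\tau,z+\mu)=\Phi(\tau,z),\qquad\Phi(-1/\tau,z/\tau)=\tau^2e(Q(z)/\tau)\Phi(\tau,z).
\end{equation}
Although $\Phi$ may have poles, the next proposition shows that Lemma \ref{lem:poles} applies to it.

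\begin{prop}\label{prop:fam}
The theta product $\Phi$ is bounded. The intersection $W\subset V$ of its polar hyperplanes (with $W=V$ if there are none) is nonzero, and $Q$ is positive definite on $W$.
\end{prop}

\begin{proof}
Let $o(x):=\frac16+\sum c_i(B(x_i)-\frac1{24})$, a continuous function on the torus $V_\R/(V\cap\Z^N)$. Suppose that it takes a negative value. Then $G:=\max(-o,0)$ has a positive mean $2\epsilon$. Choose a trigonometric polynomial $P$ with $|P-G|<\epsilon$ everywhere. If $a\in V$ is admissible, then $G$ vanishes on the circle $\R a$ by \eqref{eq:cond}. So the mean of $P$ on this circle differs from its constant term, and some nonzero frequency of $P$ annihilates $a$. This confines the admissible vectors to finitely many hyperplanes of $V$, a contradiction. Hence $\Phi$ is bounded.

Let $H$ be the kernel in $V$ of some coordinate, and let $I_H$ be the set of $i$ such that $z_i$ has kernel $H$. Write $z_i=n_i\ell_H$ for $i\in I_H$, where $\ell_H$ is a primitive integral form on $V\cap\Z^N$. Since $V$ contains an admissible vector, we can choose the sign of $\ell_H$ so that the $n_i$ are distinct positive integers. The order of $\Phi_H$ at a point of exact order $d$ is
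\[
\nu_H(d):=\sum_{i\in I_H,\ d\mid n_i}c_i.
\]

Suppose that $H$ is polar, so that $\nu_H(d)<0$ for some $d$. Let $a\in V$ be admissible and $b:=\ell_H(a)\geq1$. The indices $i\in I_H$ contribute $\nu_H(d)$ to the nonnegative number $\nu_{db}=\sum_{db\mid a_i}c_i$. Therefore
\begin{equation}\label{eq:div}
\ell_H(a)\text{ divides }a_j\text{ for some }j\notin I_H.
\end{equation}
If $W=0$, there is a constant $C$ with $\max_j|a_j|\leq C\max_H|\ell_H(a)|$ on $V$, where $H$ runs over the polar hyperplanes. Apply \eqref{eq:div} to the $H$ giving the maximum. Then $a$ lies in one of the finitely many hyperplanes $z_j=s\ell_H$ with $j\notin I_H$ and $1\leq s\leq C$. This is again a contradiction, so $W\neq0$.

Finally, $Q=\sum_Hm_H\ell_H^2$, where $2m_H=\sum_{i\in I_H}c_in_i^2$ is the degree of the divisor of $\Phi_H$. If $H$ is not polar, this divisor is effective, and it is nonzero because $\nu_H(\max n_i)\neq0$. So $m_H>0$. On $W$ only such $H$ contribute, and the forms $\ell_H$ have no common nonzero zero in $V$. Hence $Q$ is positive definite on $W$.
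\end{proof}

\section{Theta quotients of weight $2$ and quadratic forms}\label{sec:quad}

\subsection{Quaternary models}

We now embed each family, apart from some of dimension at most $2$, in a quaternary space carrying a function with a constrained support.

\begin{df}
A \emph{model} of a family $V$ consists of a quadratic space $U$ of signature $(4,0)$ or $(3,1)$, a linear map $\iota:V\to U$ preserving $Q$, and a nonzero $\varphi\in\cS(U)$ such that $\widehat\varphi$ is a multiple of $\varphi$ and
\begin{equation}\label{eq:supp}
\varphi(x)\neq0\ \Longrightarrow\ Q(x)\in\Z\text{ and }(x,\iota\Lambda)\subset\Z.
\end{equation}
\end{df}

\begin{prop}\label{prop:model}
A family either is positive definite of dimension at most $2$, or has a model.
\end{prop}

\begin{proof}
Suppose first that $\Phi$ has no polar hyperplane. By Proposition \ref{prop:fam} and Lemma \ref{lem:sing}, $V$ is positive definite of dimension at most $4$. If $\dim V\geq3$, write $\Phi=\sum\theta_{\varphi_E}$ and choose a completion $U=E$ with $\varphi=\varphi_E\neq0$. The three operations on $\varphi$ in \eqref{eq:laws}, with $\mu\in V$, preserve $\cS^+(E)$. So \eqref{eq:Phi} and uniqueness give \eqref{eq:supp} and $\widehat\varphi=-\varphi$.

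Suppose now that $H=\ker\ell$ is polar. By Lemma \ref{lem:poles}, all poles of $\Phi$ are simple. We build the model from the residues, in the way that indefinite theta series are recovered from their poles in G\"ottsche--Zagier \cite{GZ}. Choose $u\in V$ with $\ell(u)=1$, and set $\kappa:=Q(u)$. For $\alpha,\beta\in\Q$ and $w\in H_\C$, define
\[
R_{\alpha,\beta}(\tau,w):=e\big(\kappa\alpha^2\tau+\alpha(u,w)+\kappa\alpha\beta\big)\Res_{t=\alpha\tau+\beta}\Phi(\tau,w+tu).
\]
These functions are not all zero, and they vanish unless $(\alpha,\beta)\in\frac1D\Z^2$ for some fixed integer $D$. By (O1) and (O3), a nonzero $R_{\alpha,\beta}$ is a bounded theta product of weight $1$ on $H$, whose polar hyperplanes contain $W$. By Lemma \ref{lem:poles} it has no poles. By Lemma \ref{lem:sing}, $Q|_H$ is positive semidefinite of rank at most $2$, and the rank is at least $1$ because $W\subset H$.

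Write $\mu\in V$ as $\mu_0+su$ with $\mu_0\in H$, and put $s':=(u,\mu_0)+s\kappa$. Then $Q(\mu)=Q(\mu_0)+ss'$. For $\mu\in\Lambda$, the relations \eqref{eq:Phi} give
\begin{align*}
R_{\alpha,\beta}(\tau+1,w)&=R_{\alpha,\alpha+\beta}(\tau,w),\\
R_{\alpha,\beta+s}(\tau,w+\mu_0)&=e(\alpha s')R_{\alpha,\beta}(\tau,w),\\
R_{\alpha,\beta}(-1/\tau,w/\tau)&=\tau\,e(Q(w)/\tau)R_{\beta,-\alpha}(\tau,w).
\end{align*}
For the last one, substitute $t=t'/\tau$. The residue is then taken at $t'=\beta\tau-\alpha$ and acquires a factor $1/\tau$.

Expand each $R_{\alpha,\beta}$ by Lemma \ref{lem:sing}. Fix a completion $E$ of $H$ for which the components $\varphi_{\alpha,\beta}\in\cS^+(E)$ are not all zero. The space $E$ is a positive definite plane. By \eqref{eq:laws} and uniqueness,
\begin{equation}\label{eq:three}
\begin{gathered}
\varphi_{\alpha,\alpha+\beta}(x)=e(Q(x))\varphi_{\alpha,\beta}(x),\qquad
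\varphi_{\alpha,\beta+s}(x)=e\big(\alpha s'-(x,\bar\mu_0)\big)\varphi_{\alpha,\beta}(x),\\
\widehat{\varphi_{\alpha,\beta}}=i\,\varphi_{\beta,-\alpha}.
\end{gathered}
\end{equation}
Taking $\mu=su$ with $s$ sufficiently divisible shows that $\varphi_{\alpha,\beta}$ is periodic in $\beta$. By the third relation it is also periodic in $\alpha$. So $\varphi_{\alpha,\beta}(x)$ is a Schwartz function of $(x,\alpha,\beta)$.

Let $U:=E\oplus\Q^2$ with $Q(x,\alpha,\gamma):=Q(x)+\alpha\gamma$, a space of signature $(3,1)$. Set
\[
\iota(\mu):=(-\bar\mu_0,s,s'),\qquad\varphi(x,\alpha,\gamma):=\int_{\A}\varphi_{\alpha,\beta}(x)\,e(\beta\gamma)\,d\beta.
\]
Then $\iota$ preserves $Q$, and $\varphi\neq0$. Shifting $\beta$ by $\alpha$, respectively by $s$, the first two relations of \eqref{eq:three} show that $\varphi$ is unchanged under multiplication by $e(Q)$, respectively by $e((\cdot,\iota\mu))$. This is \eqref{eq:supp}. Lastly, Fourier inversion and the third relation give
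\[
\widehat\varphi(y,\alpha',\gamma')=\int\widehat{\varphi_{\alpha,\alpha'}}(y)e(-\alpha\gamma')\,d\alpha=i\int\varphi_{\alpha',-\alpha}(y)e(-\alpha\gamma')\,d\alpha=i\,\varphi(y,\alpha',\gamma').\qedhere
\]
\end{proof}

\subsection{The excluded progression}

The following uncertainty principle is proved in Appendix \ref{app}.

\begin{lm}\label{lem:local}
Let $(U,\iota,\varphi)$ be a model, let $v\in\iota\Lambda$, and suppose that $m:=Q(v)\equiv-1\pmod4$. Then $v^\perp\subset U$ is isotropic over $\Q_p$ for every prime $p\nmid m$.
\end{lm}

\begin{proof}[Proof of Theorem \ref{thm:none}]
By Section \ref{sec:fam}, finitely many families have to be considered. It is enough to find, for each of them, an integer $M$ such that no $a\in\Lambda$ has $m=Q(a)\equiv-1\pmod M$.

We use the following case of Hilbert reciprocity \cite[Ch.~IV]{Se}. The real Hasse invariant of a space with $s$ negative squares is $(-1)^{s(s-1)/2}$. So a space with $s\in\{0,1\}$ and a space with $s\in\{2,3\}$ cannot be isometric over every $\Q_p$.

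Suppose that $V$ has a model. Write $U\cong\langle d_1,\dots,d_4\rangle$ with integers $d_i$, and put $d:=d_1d_2d_3d_4$ and $M:=8|d|$. Assume that $m\equiv-1\pmod M$. If $p\mid M$, then $-m$ is the square of a $p$-adic unit, and $(\iota a)^\perp$ is isotropic over $\Q_p$ by Lemma \ref{lem:local}. Comparing determinants, we find
\[
U\otimes\Q_p\cong\langle m,1,-1,-md\rangle\cong\langle-1,1,-1,d\rangle.
\]
If $p\nmid M$, then $U$ and $\langle-1,1,-1,d\rangle$ are unimodular with the same determinant, so they are isometric over $\Q_p$ as well. The second space has two or three negative squares, a contradiction.

If $V\cong\langle d_1,d_2\rangle$ is a positive definite plane, put $d:=d_1d_2$ and $M:=8d$. For $p\mid M$ we have $V\otimes\Q_p\cong\langle m,md\rangle\cong\langle-1,-d\rangle$, and we conclude in the same way.

If $V$ is a positive definite line, the values of $Q$ on $\Lambda$ are the $m_0s^2$ with $s\in\Z$, for some $m_0\geq1$. None of them is congruent to $-1$ modulo $M:=4m_0$.
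\end{proof}

\section{Macdonald identities and spaces of Jacobi cusp forms}\label{sec:mac}

\subsection{Three identities}

For each $k\in\{2,3,4\}$ we now use one product $\Phi$, attached to a positive definite even lattice $\Lambda$ of rank $2k$ in $V=\Lambda\otimes\Q$. It is a Jacobi form of weight $k$ and trivial character. The Macdonald identities \cite{Mac} (see \cite{GSZ} for this form of them) state that $\Phi=\pm\theta_\varphi$ for an explicit function $\varphi$ on $\Lambda^\#/\Lambda$. The table gives the lattice, its level $p_0$, and a character $\chi$ modulo $p_0$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & type & $\Lambda$ & $p_0$ & $\chi$\\
\hline
\rule{0pt}{13pt}$4$ & $8A_1^{(1)}$ & $D_8$ & $2$ & principal\\
\rule{0pt}{13pt}$3$ & $3A_2^{(1)}$ & $3A_2$ & $3$ & $(\frac\cdot3)$\\
\rule{0pt}{13pt}$2$ & $A_4^{(1)}$ & $A_4^\#(5)$ & $5$ & $(\frac\cdot5)$\\[2pt]
\hline
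\end{tabular}
\end{center}

In each case we check the following two properties.
\begin{itemize}
\item[(P1)] The support of $\varphi$ is the set of nonzero isotropic classes of $\Lambda^\#/\Lambda$. One has $\varphi(tx)=\chi(t)\varphi(x)$ for $t\in\Z$ and $x\in\Lambda^\#$, and every isometry of $\Lambda^\#/\Lambda$ sends $\varphi$ to $\pm\varphi$.
\item[(P2)] The genus of $\Lambda$ consists of one class.
\end{itemize}
The facts on root lattices used below are classical, see \cite{CS}.

\subsubsection{Type $8A_1^{(1)}$}
Here $\Phi=\prod_{i=1}^8\vartheta(\tau,z_i)$, $Q=\frac12\sum z_i^2$, and $\Lambda=\{z\in\Z^8:\sum z_i\text{ even}\}$. By \eqref{eq:jtp}, $\varphi$ equals $1$ and $-1$ on the two classes contained in $(\frac12+\Z)^8$, and vanishes on the other two. This gives (P1). A lattice in the genus is the even sublattice of an odd unimodular lattice of rank $8$, that is of $\Z^8$. This gives (P2).

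\subsubsection{Type $3A_2^{(1)}$}
Here $\Lambda=\Z^6$, $Q=\sum_{j=1}^3(z_j^2+z_jz_j'+z_j'^2)$, and
\[
\Phi=\eta^{-3}\prod_{j=1}^3\vartheta(\tau,z_j)\vartheta(\tau,z_j')\vartheta(\tau,z_j+z_j').
\]
One has $\Lambda^\#/\Lambda=\mathbb F_3^3$ with the form $\frac13\sum u_j^2$, and $\varphi(u)=(\frac{u_1u_2u_3}3)$. The isometries are the signed permutations, which gives (P1). A lattice in the genus has index $3$ in an even lattice of rank $6$ and determinant $3$, that is in $E_6$. Its discriminant group has exponent $3$, so it is the orthogonal modulo $3$ of an isotropic line of $E_6/3E_6^\#$. The Weyl group permutes these $40$ lines transitively, which gives (P2).

\subsubsection{Type $A_4^{(1)}$}
Here $\Lambda=\Z^5/\Z\mathbf1$ with $\mathbf 1=(1,1,1,1,1)$, and
\[
Q=\tfrac12\sum_{i<j}(z_i-z_j)^2,\qquad\Phi=\eta^{-6}\prod_{i<j}\vartheta(\tau,z_i-z_j).
\]
The dual lattice is $\{y\in\Z^5:\sum y_i=0\}$ with $Q(y)=|y|^2/10$. The value $\varphi(y)$ is the sign of $i\mapsto y_i\bmod5$ if this map is a permutation of $\Z/5\Z$, and is $0$ otherwise. The $120$ permutations give the $24$ nonzero isotropic classes of the ternary space $\{y\in\mathbb F_5^5:\sum y_i=0\}/\mathbb F_5\mathbf1$. Its orthogonal group has order $240$, hence equals $\{\pm1\}\times S_5$. Multiplication by $t$ on $\mathbb F_5$ has sign $(\frac t5)$. This gives (P1). Property (P2) holds because $A_4$ is the only positive definite even lattice of rank $4$ and determinant $5$.

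\subsection{Averages of specializations}

For $v\in\Lambda$ with $Q(v)=m$, the specialization $\Phi_v(\tau,z):=\Phi(\tau,zv)$ lies in $J_{k,m}$. It is zero or, up to sign, one of the theta blocks of Theorems \ref{thm:span} and \ref{thm:L}. Its terms with $r^2=4mn$ come from $\Lambda^\#\cap\Q v$. If $v$ is primitive in $\Lambda^\#$, this set lies in $\Lambda$, where $\varphi$ vanishes, so $\Phi_v$ is a cusp form. Let $T_{k,m}\subset\Jc_{k,m}$ be the span of the $\Phi_v$ with $v$ primitive in $\Lambda^\#$.

We call a pair of integers $(n,r)$ \emph{allowed} if $r^2<4mn$ and if, in the case $k=2$, we also have $m\equiv\pm2\pmod5$ and $\gcd(m,r,n)=1$.

\begin{lm}\label{lem:embed}
If $(n,r)$ is allowed, there are $v\in\Lambda$ and $x\in\Lambda^\#\setminus\Lambda$ with
\[
Q(v)=m,\qquad(v,x)=r,\qquad Q(x)=n,
\]
such that $\Z v+\Z x$ is a primitive sublattice of $\Lambda^\#$.
\end{lm}

\begin{proof}
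We first solve the problem over each $\Z_p$, imposing $x\notin\Lambda_p$ only for $p=p_0$. Let $\cH$ be the hyperbolic plane over $\Z_p$. Two copies of it have isotropic bases $\mathbf e,\mathbf f$ and $\mathbf e',\mathbf f'$.

Let $p\neq p_0$, so that $\Lambda_p$ is even unimodular. If $k\geq3$, it splits off $\cH\oplus\cH$, and we take $v=\mathbf e+m\mathbf f$ and $x=r\mathbf f+\mathbf e'+n\mathbf f'$. If $k=2$, then $\Lambda_p=K\oplus\cH$, where $K$ is even unimodular of rank $2$ and so represents every unit. The primitive form $[m,r,n]$ is equivalent over $\Z_p$ to a form $[a,b,c]$ with $a$ a unit. Choose $v_1,w\in K$ with $Q(v_1)=a$ and $(v_1,w)=b$. Then $v_1$ and $w+\mathbf e+(c-Q(w))\mathbf f$ give a primitive embedding.

Let $p=p_0$. Then $\Lambda_p=K_0\oplus K_1(p)$ and $\Lambda_p^\#=K_0\oplus K_1(1/p)$, with $K_0$ and $K_1$ even unimodular. Their ranks are $(6,2)$, $(3,3)$, $(1,3)$ for $k=4,3,2$. In all cases $K_1$ splits off $\cH$; for $k=4$ this is because $\Lambda^\#/\Lambda$ is isotropic. So $K_1(1/p)$ primitively represents every element of $\Z_p$. It is therefore enough to find a primitive $v\in K_0$ with $Q(v)=m$ and an $x_0\in K_0$ with $(v,x_0)=r$, and to add to $x_0$ a primitive vector of $K_1(1/p)$ of norm $n-Q(x_0)$. For $k\geq3$, $K_0$ splits off $\cH$, and we take $v=\mathbf e+m\mathbf f$ and $x_0=r\mathbf f$. For $k=2$, $K_0=\langle2\rangle$ represents $m$, and we take $x_0=rv/(2m)$.

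By the Hasse--Minkowski theorem, $V$ contains vectors $v,x$ with the required inner products. They solve the local problem for almost all $p$. At the remaining primes, Witt's theorem gives an isometry of $V\otimes\Q_p$ taking the local solution to $(v,x)$. So $(v,x)$ is a solution for some lattice in the genus of $\Lambda$, and (P2) concludes.
\end{proof}

For $f\in\Jc_{k,m}$ and $\operatorname{Re}w$ large, set
\[
Z_f(n,r;w):=\sum_{t\geq1}\chi(t)\,c_f(t^2n,tr)\,t^{-w}.
\]

\begin{prop}\label{prop:Z}
Let $(n,r)$ be allowed. If $f$ is orthogonal to $T_{k,m}$ for the Petersson product, then the meromorphic continuation of $Z_f(n,r;w)$ vanishes at $w=2k-3$.
\end{prop}

\begin{proof}
Take $v,x$ from Lemma \ref{lem:embed}. By (P1), $\varphi(x)\neq0$. Let $P:=\Q v+\Q x$, and let $G$ be the orthogonal group of $P^\perp$, acting trivially on $P$. Consider the average
\[
I(\tau,z):=\int_{G(\Q)\backslash G(\A)}\theta_{g\varphi}(\tau,zv)\,dg,
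\]
where $g\varphi=\varphi\circ g^{-1}$ and the total mass is $1$. This is a finite weighted sum. For each $g$, (P2) provides $\sigma\in\mathrm O(V)$ with $\sigma g\Lambda=\Lambda$. Then $\sigma g\varphi=\pm\varphi$ by (P1), and $\sigma v=\sigma gv$ lies in $\Lambda$ and is primitive in $\Lambda^\#$. Hence $\theta_{g\varphi}(\tau,zv)=\pm\Phi_{\sigma v}(\tau,z)$, and $I\in T_{k,m}$.

Let $\Gamma:=\mathrm{SL}_2(\Z)$, let $\Gamma_\infty$ be the stabilizer of $\infty$, and put $y:=\operatorname{Im}\tau$. For a positive definite space of even dimension, define the Weil representation $\omega$ by $\theta_{\omega(\gamma)\psi}|\gamma=\theta_\psi$. The Siegel--Weil formula for anisotropic spaces \cite{KR} states the following. For $\psi\in\cS(P^\perp)$, the Eisenstein series
\[
\mathcal E(\tau,s;\psi):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\omega(\gamma)\psi)(0)\;y^s|_{k-1}\gamma
\]
is regular at $s=0$, and its value there is $C_k\int\theta_{g\psi}(\tau,0)\,dg$. Here $C_2=2$ and $C_3=C_4=1$.

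Write $\varphi=\sum_j\xi_j\otimes\psi_j$ in $\cS(P)\otimes\cS(P^\perp)$. Then $C_kI$ is the value at $s=0$ of
\[
\mathcal P_s:=\sum_j\theta_{\xi_j}(\tau,zv)\,\mathcal E(\tau,s;\psi_j).
\]
We have $\theta_{\xi_j}=\theta_{\omega(\gamma)\xi_j}|\gamma$. Moreover $\omega(\gamma)\varphi=\varphi$, because $\Phi$ is invariant under $\Gamma$. Hence $\sum_j(\omega(\gamma)\psi_j)(0)\,\omega(\gamma)\xi_j=\varphi|_P$, and for $\operatorname{Re}s$ large
\[
\mathcal P_s=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Big(y^s\sum_{t,l\in\Z}\varphi(tx)\,q^{Q(tx+lv)}\zeta^{tr+2lm}\Big)\Big|_{k,m}\gamma.
\]
Here we used $\Lambda^\#\cap P=\Z x+\Z v$ and $v\in\Lambda$.

Put $\Delta:=r^2-4mn$. In the theta decomposition, the terms with a given $t$ contribute $\varphi(tx)y^sq^{t^2|\Delta|/4m}$ to the component of index $tr\bmod 2m$. The Petersson product is a constant multiple of that of the theta components in weight $k-\frac12$ \cite[Theorem 5.3]{EZ}. Unfolding gives, with a constant $C\neq0$,
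\begin{align*}
\langle\mathcal P_s,f\rangle&=C\sum_{t\neq0}\varphi(tx)\overline{c_f(t^2n,tr)}\int_0^\infty e^{-\pi t^2|\Delta|y/m}y^{k-5/2+s}\,dy\\
&=2C\varphi(x)\,\frac{\Gamma(k-\frac32+s)}{(\pi|\Delta|/m)^{k-3/2+s}}\;\overline{Z_f(n,r;2k-3+2\bar s)}.
\end{align*}
The terms $t$ and $-t$ agree because $\chi(-1)=(-1)^k$. Since Eisenstein series have moderate growth and $f$ is a cusp form, the left-hand side continues meromorphically in $s$. Its value at $s=0$ is $C_k\langle I,f\rangle=0$.
\end{proof}

To exploit this, we recall the main theorem of Skoruppa--Zagier \cite{SZ}. Call $(n,r)$ \emph{fundamental} if $\Delta=r^2-4mn$ is a negative fundamental discriminant, and let $\chi_\Delta$ be the associated character. Then
\begin{equation}\label{eq:SZ}
S_{n,r}f:=\sum_{j\geq1}\Big(\sum_{dt=j}d^{k-2}\chi_\Delta(d)\,c_f(t^2n,tr)\Big)q^j
\end{equation}
defines a Hecke equivariant map $\Jc_{k,m}\to S_{2k-2}(\Gamma_0(m))$. Some linear combination of these maps is injective.

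\subsection{Weights $3$ and $4$}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Let $k\in\{3,4\}$ and let $f\in\Jc_{k,m}$ be orthogonal to $T_{k,m}$. Fix a fundamental pair $(n,r)$ and put $b(t):=c_f(t^2n,tr)$. By Deligne's bound, the coefficients of \eqref{eq:SZ} are $O(j^{k-3/2+\epsilon})$. M\"obius inversion then gives $b(t)=O(t^{k-3/2+\epsilon})$. Since $k\geq3$, the series
\[
Z_j:=Z_f(j^2n,jr;2k-3)=\sum_{t\geq1}\chi(t)\,b(jt)\,t^{3-2k}
\]
converge absolutely. All the pairs $(j^2n,jr)$ are allowed, so $Z_j=0$ for every $j\geq1$ by Proposition \ref{prop:Z}. The same bound justifies the inversion
\[
b(j)=\sum_{d\geq1}\mu(d)\chi(d)\,d^{3-2k}Z_{jd}=0.
\]
Hence $S_{n,r}f=0$ for every fundamental pair, and $f=0$. Therefore $T_{k,m}=\Jc_{k,m}$.
\end{proof}

\subsection{Weight $2$}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Let $(f_i)$ be an orthogonal basis of Hecke eigenforms of $\Jc_{2,p}$, and let $F_i=\sum A_i(j)q^j$ be the corresponding distinct newforms \cite{SZ}. For a fundamental pair $(n,r)$ we have $S_{n,r}f_i=c_{f_i}(n,r)F_i$, so \eqref{eq:SZ} gives
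\[
Z_{f_i}(n,r;w)=c_{f_i}(n,r)\,L(F_i\otimes\chi,w)/L(\chi\chi_\Delta,w).
\]
The character $\chi\chi_\Delta$ is odd, so the denominator is finite and nonzero at $w=1$.

At a prime $\ell\nmid5p$, put $X:=\chi(\ell)\ell^{-w}$. The Euler factor is
\[
\sum_{h\geq0}b_hX^h=\frac{1-\chi_\Delta(\ell)X}{1-A_i(\ell)X+\ell X^2}.
\]
Passing from $(n,r)$ to $(\ell^2n,\ell r)$ replaces it by $\sum b_{h+1}X^h$. This multiplies it by
\[
\frac{A_i(\ell)-\chi_\Delta(\ell)-\ell X}{1-\chi_\Delta(\ell)X}.
\]

Let $g=\sum\alpha_if_i$ be orthogonal to $T_{2,p}$. For squarefree $j$ prime to $5p$, the pair $(j^2n,jr)$ is allowed. Proposition \ref{prop:Z} therefore gives
\[
\sum_i\alpha_i\,c_{f_i}(n,r)\,L(F_i\otimes\chi,1)\prod_{\ell\mid j}\big(A_i(\ell)-\chi_\Delta(\ell)-\chi(\ell)\big)=0.
\]
By linearity, the product can be replaced by any polynomial in the $A_i(\ell)$, $\ell\nmid5p$, of degree at most one in each variable. Fix $i_0$. By strong multiplicity one, there are distinct primes $\ell_h\nmid5p$, for $h\neq i_0$, with $A_h(\ell_h)\neq A_{i_0}(\ell_h)$. The polynomial $\prod_{h\neq i_0}(A_i(\ell_h)-A_h(\ell_h))$ isolates the term $i=i_0$, so
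\[
\alpha_{i_0}\,c_{f_{i_0}}(n,r)\,L(F_{i_0}\otimes\chi,1)=0.
\]
Some fundamental pair has $c_{f_{i_0}}(n,r)\neq0$, by the injectivity statement following \eqref{eq:SZ}. So if $L(F_{i_0}\otimes\chi,1)\neq0$, then $\alpha_{i_0}=0$ for every such $g$. This means that $f_{i_0}\in T_{2,p}$.
\end{proof}

\section{Higher weights and Borcherds products}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:span} and \ref{thm:none} cover $k\leq4$.

Let $5\leq k\leq12$. Put $j:=12-k$, and let $\delta\in\{0,1\}$ have the parity of $j$. In terms of the weak Jacobi forms of \cite[\S9]{EZ}, let
\[
\phi_{0,2}:=\tfrac1{24}(\phi_{0,1}^2-E_4\phi_{-2,1}^2)=\zeta+4+\zeta^{-1}+O(q),
\]
which has weight $0$ and index $2$. Its only terms with $r^2-8n>0$ have $r^2-8n=1$. Hence $\ord(\phi_{0,2},x)\geq-\frac18$, with equality only on $\frac14+\frac12\Z$, where $B>0$. It follows that
\[
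\eta^{24-3j}\,\vartheta_1^{j-\delta}\,\vartheta_2^{\delta}\,\phi_{0,2}
\]
has positive order everywhere. It is a nonzero element of $\Jc_{k,m}$, with $2m=j+3\delta+4$.

Counting the zeros of a theta quotient in $J_{k,m}$ gives $2m=\nu_1+3\nu_2+8\nu_3+\cdots$, where the omitted coefficients are at least $12$. By \eqref{eq:cond}, all $\nu_d$ are nonnegative and $\nu_1\equiv j\pmod{12}$. This forces $\nu_1=j$ and $3\nu_2=3\delta+4$, which is impossible.

If $k\geq13$, a theta quotient in $J_{k,m}$ has $q$-order $(k+\nu_1)/12>1$. On the other hand, $E_{k-10}\eta^{18}\vartheta_1^2$ for even $k$, and $E_{k-9}\eta^{15}\vartheta_1^2\vartheta_2$ for odd $k$, are cusp forms of weight $k$ and $q$-order one.
\end{proof}

For $5\leq k\leq12$, we do not know whether theta quotients span $\Jc_{k,m}$ for all large $m$.

\begin{proof}[Proof of Corollary \ref{cor:borch}]
The theta blocks of Theorem \ref{thm:span} have $q$-order one. The Gritsenko lift of a holomorphic theta block of $q$-order one is a Borcherds product. This was conjectured by Gritsenko--Poor--Yuen \cite{GPY}, who proved it in weights at least $4$, and was proved in general by Wang--Williams \cite{WW}. The first assertion follows by linearity.

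The first nonzero Fourier--Jacobi coefficient of a Borcherds product in $S_2(K(m))$ is a theta quotient in $\Jc_{2,cm}$ for some $c\geq1$, see \cite{PSY}. If $m\equiv-1\pmod M$, then $c\geq2$ by Theorem \ref{thm:none}. So every linear combination of such products has a vanishing coefficient of index $m$. For the Gritsenko lift of $f$, this coefficient is $f$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:local}}\label{app}

Suppose that $K:=v^\perp\otimes\Q_p$ is anisotropic. Then $K_0:=\{y\in K:Q(y)\in\Z_p\}$ is a lattice. Write the $p$-component of $x\in U\otimes\A$ as $tv+y$, with $t\in\Q_p$ and $y\in K$. By \eqref{eq:supp}, on the common support of $\varphi$ and $\widehat\varphi$ we have
\begin{equation}\label{eq:ty}
2t\in\Z_p,\qquad mt^2+Q(y)\in\Z_p.
\end{equation}
Note that if $y\in K_0$ on the support of a function, then its Fourier transform is invariant under translation by $K_0^\#\subset K$.

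If $p$ is odd, then \eqref{eq:ty} gives $y\in K_0$. So the nonzero function $\widehat\varphi$ is invariant under $K_0^\#$, and has $y\in K_0$ on its support. Hence $K_0^\#\subset K_0$, and $K_0$ is unimodular of rank $3$. Such a lattice is isotropic, a contradiction.

Let $p=2$. Let $h$ be the adelic vector equal to $v/2$ at the prime $2$ and to $0$ elsewhere, and set
\[
\varphi_0(x):=\big(1+e(-(x,h))\big)\varphi(x),\qquad\text{so that}\qquad\widehat{\varphi_0}(x)=\widehat\varphi(x)+\widehat\varphi(x+h).
\]
Since $(x,h)=mt$, we have $t\in\Z_2$ and $y\in K_0$ on the support of $\varphi_0$. So $\widehat{\varphi_0}$ is invariant under $K_0^\#$. On the support of $\widehat\varphi$, the difference $Q(x+h)-Q(x)=mt+m/4$ is not in $\Z_2$. Hence the two terms of $\widehat{\varphi_0}$ have disjoint supports, and $\widehat{\varphi_0}\neq0$.

By \eqref{eq:ty} and $m\equiv-1\pmod4$, there is therefore a coset $y_0+K_0^\#$ on which $4Q$ takes values in $\Z_2$ congruent to $0$ or $1$ modulo $4$. In particular, $y_0\in\frac12K_0$ and $K_0^\#\subset\frac12K_0$.

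An anisotropic ternary form over $\Q_2$ can be written $c(y_1^2+y_2^2+y_3^2)$, with $c$ of valuation $0$ or $1$. If $c$ is a unit, then $K_0=\Z_2^3$ and $K_0^\#=\frac12K_0$. The coset is then $\frac12\Z_2^3$. It contains $(\frac12,\frac12,0)$, where $4Q=2c\equiv2\pmod4$, a contradiction. If $c$ has valuation $1$, then
\[
K_0=\{y\in\tfrac12\Z_2^3:y_1+y_2+y_3\in\Z_2\}.
\]
The vector $(\frac14,\frac14,\frac14)$ lies in $K_0^\#$ but not in $\frac12K_0$, since $4Q=3c/4$ there. This last contradiction ends the proof. \qed

\end{document}
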